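\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem*{tm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}

\newcommand{\Mmm}{\mathscr{M}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Add}{\mathrm{Add}}
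\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Gb}{\bar{G}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{The extent of choice in local mantles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a cardinal $\kappa$, the \emph{$\kappa$-mantle} $\Mmm_\kappa$ consists of the sets common to all inner models of $\ZFC$ over which $V$ is generic for a forcing of size ${<\kappa}$. It is known to satisfy $\AC$ if $\kappa$ is measurable, and $\kappa$-$\DC$ if $\kappa$ is weakly compact.

We prove that weak compactness does not suffice for $\AC$: choice can fail in $\Mmm_\kappa$ for $\kappa^+$ many pairs. We also prove that inaccessibility gives dependent choice of every length ${<\kappa}$, and that if any $\theta$ subsets of $\kappa$ can be measured by a $\kappa$-complete nonprincipal filter, then $\Mmm_\kappa$ satisfies choice for $\theta$ many sets. Relative to a supercompact cardinal, this is optimal at every $\theta\geq\kappa$.
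\end{abstract}

\section{Introduction}

Our background theory is $\ZFC$, and all forcing is set forcing. An inner model $W\models\ZFC$ is a \emph{${<\kappa}$-ground} if $V=W[G]$ for a $W$-generic filter $G$ on some poset in $W$ of size ${<\kappa}$. Intersecting these models gives the \emph{$\kappa$-mantle} $\Mmm_\kappa$. This is a definable class, since the grounds are uniformly definable (\cite{laver_vlc}, \cite{stgeol}).

We begin with the history. Usuba \cite{usuba_ext} proved that $\Mmm_\kappa\models\ZF$ for strong limit $\kappa$ and that $\Mmm_\kappa\models\ZFC$ for extendible $\kappa$, and he asked whether $\Mmm_\kappa$ always satisfies $\ZFC$. Schindler reduced extendibility to measurability (see \cite[\S3]{schlutz}). In the other direction, Lietz \cite{lietz} built a model in which $\kappa$ is Mahlo and $\Mmm_\kappa$ has a $\kappa$-sequence of nonempty sets with no choice function.

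The range in between was studied by Schlutzenberg \cite{schlutz}. For weakly compact $\kappa$, he showed that $\Mmm_\kappa\models\kappa$-$\DC$, and he and Lietz showed that $\Mmm_\kappa$ wellorders each of its elements lying in $\her_{\kappa^+}$. For inaccessible $\kappa$, he showed that $\Mmm_\kappa$ satisfies choice for sequences of fewer than $\kappa$ elements of its own $\her_{\kappa^+}$. These results leave open whether weak compactness gives full choice in $\Mmm_\kappa$. We show that it does not. We also strengthen these choice principles, and determine how long a sequence must be before choice can fail for it.

\begin{dfn}
For an ordinal $\gamma$, \emph{$\gamma$-$\AC$} says that every $\gamma$-sequence of nonempty sets has a choice function. For a limit ordinal $\gamma$, \emph{$\gamma$-$\DC$} says that whenever $R$ assigns a nonempty subset of a set $X$ to each $s\in X^{<\gamma}$, there is $f:\gamma\to X$ with $f(\xi)\in R(f\rest\xi)$ for all $\xi<\gamma$.

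An inaccessible $\kappa$ is \emph{weakly $\theta$-measurable} iff for every family of at most $\theta$ subsets of $\kappa$, some proper $\kappa$-complete filter on $\kappa$ contains all co-bounded sets and contains $Z$ or $\kappa\setminus Z$ for each $Z$ in the family.
\end{dfn}

For $\theta<\kappa$ this is just inaccessibility, since the family cuts $\kappa$ into fewer than $\kappa$ cells, one of which is unbounded. For $\theta=\kappa$ it is weak compactness, for $\theta=\kappa^+$ it is Schanker's weak measurability \cite{schanker}, and for $\theta\geq2^\kappa$ it is measurability. In the following theorem, cardinalities and cardinal arithmetic are computed in $V$.

\newcommand{\positivetm}{Let $\kappa$ be inaccessible. Then:
\begin{enumerate}
\item $\Mmm_\kappa\models\gamma$-$\DC$ for every limit $\gamma<\kappa$.
\item Every $A\in\Mmm_\kappa$ is the union of a wellordered sequence, belonging to $\Mmm_\kappa$, of sets of cardinality $\leq\kappa$.
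\end{enumerate}
If moreover $\theta\geq\kappa$ and $\kappa$ is weakly $\theta$-measurable, then:
\begin{enumerate}\setcounter{enumi}{2}
\item Every $A\in\Mmm_\kappa$ of cardinality $\leq\theta$ is wellorderable in $\Mmm_\kappa$. Hence $\Mmm_\kappa\models$ ``every set is a wellordered union of wellorderable sets''.
\item $\Mmm_\kappa\models\gamma$-$\AC$ for every $\gamma<\theta^+$, and $\Mmm_\kappa\models\gamma$-$\DC$ for every limit $\gamma$ with $|\kappa^{<\gamma}|\leq\theta$.
\end{enumerate}}

\begin{tm*}[\ref{tm:positive}]\positivetm\end{tm*}

Part 1 is optimal, by Lietz' example. Our main theorem shows that part 4 is optimal for weakly compact $\kappa$.

\newcommand{\wctm}{Assume $\GCH$ and let $\kappa$ be weakly compact. Then there is a generic extension, with the same $\kappa^+$, in which $\kappa$ is weakly compact and
\[\Mmm_\kappa\models\text{``some $\kappa^+$-sequence of pairs has no choice function''}.\]
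Moreover, this $\Mmm_\kappa$ satisfies ``$\pow(\kappa)$ has no wellorder and $\pow(\pow(\kappa))$ has no linear order''.}

\begin{tm*}[\ref{tm:wc}]\wctm\end{tm*}

One may start from $L$, so the failure of choice costs no consistency strength beyond the weakly compact cardinal itself. From a larger cardinal we get optimality at every $\theta\geq\kappa$, by taking $\lambda=\theta^+$ in the next result.

\newcommand{\thetatm}{Assume $\GCH$, let $\kappa$ be supercompact and let $\lambda>\kappa$ be regular. Then there is a generic extension, with the same cardinals $\geq\kappa$, in which $2^\kappa=\lambda$, $\kappa$ is weakly $\theta$-measurable for every $\theta<\lambda$, and $\Mmm_\kappa\models$ ``$\gamma$-$\AC$ holds for all $\gamma<\lambda$, but some $\lambda$-sequence of pairs has no choice function''.}

\begin{tm*}[\ref{tm:theta}]\thetatm\end{tm*}

Finally, measurability in Schindler's theorem cannot be replaced by any property of the structure $V_{\kappa+1}$ which follows from measurability, or even from supercompactness:

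\newcommand{\localtm}{Assume $\GCH$ and let $\kappa$ be supercompact. Then there are generic extensions $N\sub N^*$, with the same $\kappa$-sequences of ordinals and the same $V_{\kappa+1}$, such that $\kappa$ is supercompact in $N^*$ and $\Mmm_\kappa^N\models$ ``some $\kappa^+$-sequence of pairs has no choice function''.}

\begin{tm*}[\ref{tm:local}]\localtm\end{tm*}

In this $N$, for example, $\kappa$ is Ramsey, ineffable, $\Pi^1_n$-indescribable for all $n$, and a limit of measurable cardinals.

The counterexamples use an idea of Lietz \cite{lietz}: each ${<\kappa}$-ground knows a tail of a generic object, and can therefore compute a sequence of classes of subsets of $\kappa$ modulo bounded change. His sequence has length $\kappa$, which weak compactness rules out. We use a longer sequence, coming from a tower, together with a forcing designed to preserve large cardinals.

We collect background in \S\ref{sec:grounds} and prove the positive results in \S\ref{sec:choice}. The forcing is developed in \S\ref{sec:promises} and applied in \S\ref{sec:failure}.

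\section{Grounds and coding}\label{sec:grounds}

We start with Usuba's results \cite{usuba_ddg}, \cite{usuba_ext}, in the local form given in \cite[\S2]{schlutz}.

\begin{fact}[Usuba]\label{fact:usuba}
Let $\kappa$ be inaccessible. Then $\Mmm_\kappa\models\ZF$. There are at most $\kappa$ many ${<\kappa}$-grounds, and the intersection of fewer than $\kappa$ of them includes another. So there is a $\sub$-decreasing sequence $\seq{W_\alpha}_{\alpha<\kappa}$ of ${<\kappa}$-grounds with $\Mmm_\kappa=\bigcap_{\alpha<\kappa}W_\alpha$.
\end{fact}

The next facts about small forcing are standard. The first is Hamkins' approximation property \cite{hamkins}; see also \cite[\S2]{schlutz}.

\begin{fact}\label{fact:small}
Let $V$ be generic over $W$ for a forcing of size $\leq\delta$, where $\delta$ is an infinite cardinal, and let $Z\in W$.
\begin{enumerate}
\item If $X\sub Z$ and $X\cap y\in W$ for all $y\in\pow(Z)\cap W$ of size $\leq\delta$, then $X\in W$.
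\item If $F:\lambda\to[Z]^{\leq\delta}$, there is $F':\lambda\to[Z]^{\leq\delta}$ in $W$ with $F(i)\sub F'(i)$ for all $i<\lambda$.
\item If $\kappa>\delta$ is regular and $f:\kappa\to W$, then $f\rest I\in W$ for some unbounded $I\sub\kappa$.
\end{enumerate}
\end{fact}

\begin{fact}[Intermediate models; {\cite[Chapter 15]{jech}}]\label{fact:intermediate}
Let $X$ be a set of ordinals in a generic extension of $W$. There is a least model $W[X]$ of $\ZFC$ which includes $W$ and contains $X$, and it is a generic extension of $W$. Each of its elements lies in $L[w,X]$ for some set of ordinals $w\in W$.
\end{fact}

We use the same notation for other subsets $X$ of $W$, coding them through a fixed bijection in $W$ when necessary.

\begin{fact}\label{fact:lc}
Let $\kappa$ be inaccessible.
\begin{enumerate}
\item (See \cite{cummings}.) Suppose every subset of $\kappa$ lies in a transitive $X\models\ZFC^-$ with $\kappa\in X$, for which there is an elementary $j:X\to Y$ with $Y$ transitive and critical point $\kappa$. Then $\kappa$ is weakly compact. Conversely, if $\kappa$ is weakly compact, then every transitive $X\models\ZFC^-$ with $\kappa\in X$, $|X|=\kappa$ and $X^{<\kappa}\sub X$ has such an embedding, with $|Y|=\kappa$ and $Y^{<\kappa}\sub Y$.
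\item (Silver, Kunen; see \cite{kunen}, \cite{cummings}.) If $\kappa$ is weakly compact, then after some forcing of size $\kappa$, it is weakly compact and remains so after forcing with $\Add(\kappa,1)$. Every atomless ${<\kappa}$-closed forcing of size $\kappa$ is equivalent to $\Add(\kappa,1)$.
\item (Laver \cite{laver_ind}.) If $\kappa$ is supercompact, then after some forcing of size $\kappa$, it is supercompact and remains so after any ${<\kappa}$-directed closed forcing.
\end{enumerate}
\end{fact}

To keep a set inside all small grounds, we code it into the continuum function, as in \cite{reitz} and \cite{stgeol}.

\begin{dfn}
Let $\lambda$ be regular and uncountable, and write $\lambda_\xi=\lambda^{+(\xi+1)}$. A model of $\ZFC$ is \emph{$\lambda$-coded} iff it satisfies ``the set $\{\xi<\lambda\mid2^{\lambda_\xi}>\lambda_\xi^+\}$ codes, via G\"odel pairing, a relation isomorphic to $(\her_\lambda,\in)$''.
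\end{dfn}

Note that $\lambda^{<\lambda}=\lambda$ in such a model.

\begin{lem}[Coding]\label{lem:coding}
Let $\lambda$ be regular and uncountable.
\begin{enumerate}
\item If $2^{<\lambda}=\lambda$ and $\GCH$ holds from $\lambda$ on, then some ${<\lambda^+}$-directed closed, cardinal preserving forcing yields a $\lambda$-coded model.
\item Let $W$ be $\lambda$-coded. Let $N\models\ZFC$ lie between $W$ and an extension of $W$ by a forcing of size $\leq\lambda$. If $\kappa<\lambda$, then $\her_\lambda^W$ belongs to every ${<\kappa}$-ground of $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Fix $B\sub\lambda$ coding $\her_\lambda$. Use Easton's product to make $2^{\lambda_\xi}=\lambda_\xi^{++}$ for $\xi\in B$ and $2^{\lambda_\xi}=\lambda_\xi^+$ for $\xi\in\lambda\setminus B$. This leaves $\her_\lambda$ unchanged.

Part 2: The models $W$, $N$ and any ${<\kappa}$-ground of $N$ agree on the cardinals above $\lambda$, and on the continuum function at these cardinals. So they compute the same code.
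\end{proof}

\section{Fragments of choice in the $\kappa$-mantle}\label{sec:choice}

In this section $\kappa$ is inaccessible, $\seq{W_\alpha}_{\alpha<\kappa}$ is as in Fact \ref{fact:usuba}, and cardinalities are computed in $V$. We need two lemmas. The first adapts the covering argument of \cite{usuba_ddg}.

\begin{lem}[Small pieces]\label{lem:pieces}
For every $A\in\Mmm_\kappa$ there are an ordinal $\lambda$ and a sequence $\seq{A_i}_{i<\lambda}\in\Mmm_\kappa$ with $A=\bigcup_{i<\lambda}A_i$ and $|A_i|\leq\kappa$ for all $i$.
\end{lem}
\begin{proof}
Fix a bijection $b:\lambda\to A$ in $V$. Using Fact \ref{fact:small}(2), recursively choose $F_\alpha:\lambda\to\pow(A)$ in $W_\alpha$, for $\alpha<\kappa$, such that $\sup_{i<\lambda}|F_\alpha(i)|<\kappa$ and
\[\{b(i)\}\cup\bigcup_{\beta<\alpha}F_\beta(i)\sub F_\alpha(i)\quad\text{for all }i<\lambda.\]
Let $A_i=\bigcup_{\alpha<\kappa}F_\alpha(i)$. Given $\alpha$, we have $F_\beta\in W_\alpha$ for all $\beta\geq\alpha$. By Fact \ref{fact:small}(3), $\seq{F_\beta}_{\beta\in I}\in W_\alpha$ for some unbounded $I\sub\kappa$. Since $A_i=\bigcup_{\beta\in I}F_\beta(i)$ for all $i$, we get $\seq{A_i}_{i<\lambda}\in W_\alpha$.
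\end{proof}

The second is a combinatorial form of the embedding arguments of Schindler and Schlutzenberg.

\begin{lem}[Limits of wellorders]\label{lem:limit}
Let $\kappa$ be weakly $\theta$-measurable, where $\theta\geq\omega$. If $A\in\Mmm_\kappa$ and $|A|\leq\theta$, then $A$ is wellorderable in $\Mmm_\kappa$.
\end{lem}
\begin{proof}
Choose wellorders ${<_\alpha}\in W_\alpha$ of $A$. Let $\mathcal F$ be a filter witnessing weak $\theta$-measurability for the sets $Z_{uv}=\{\alpha\mid u<_\alpha v\}$, where $u,v\in A$. Put $u\prec v$ iff $Z_{uv}\in\mathcal F$.

If $y\sub A\times A$ and $|y|<\kappa$, then by $\kappa$-completeness, ${\prec}\cap y={<_\alpha}\cap y$ for unboundedly many $\alpha$. Taking $y$ countable shows that $\prec$ is a wellorder. Taking $y\in W_\beta$ and $\alpha\geq\beta$ shows that ${\prec}\cap y\in W_\beta$. So by Fact \ref{fact:small}(1), ${\prec}\in W_\beta$ for every $\beta$.
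\end{proof}

\begin{tm}\label{tm:positive}\positivetm\end{tm}
\begin{proof}
Parts 2 and 3 follow from the lemmas.

Part 4: Let $\seq{B_\xi}_{\xi<\gamma}\in\Mmm_\kappa$ consist of nonempty sets, with $\gamma<\theta^+$. Apply Lemma \ref{lem:pieces} to their union, and replace each $B_\xi$ by its first nonempty intersection with a piece $A_i$. The new sequence is in $\Mmm_\kappa$ and its union has size $\leq\theta$. Lemma \ref{lem:limit} now gives a choice function.

Next let $X,R\in\Mmm_\kappa$ be an instance of $\gamma$-$\DC$, so that $\dom(R)=X^{<\gamma}\cap\Mmm_\kappa$. Shrinking in the same way, we may assume $|R(s)|\leq\kappa$ for all $s$. Call $s\in\dom(R)$ a \emph{run} iff $s(\xi)\in R(s\rest\xi)$ for all $\xi\in\dom(s)$. Let $Y\in\Mmm_\kappa$ be the union of the sets $R(s)$, for $s$ a run. Fixing injections $R(s)\to\kappa$ in $V$, we can code the runs by distinct elements of $\kappa^{<\gamma}$. Hence $|Y|\leq|\kappa^{<\gamma}|$. If $Y$ is wellorderable in $\Mmm_\kappa$, we solve the instance there by always taking the least available element. This proves part 4.

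Part 1: We keep this notation, with $\gamma<\kappa$, and press down, as Schlutzenberg does for $\her_{\kappa^+}$ in \cite{schlutz}. We have $|Y|\leq\kappa$. If $|Y|<\kappa$ then Lemma \ref{lem:limit} applies, so assume $|Y|=\kappa$. Then $Y$ has size $\kappa$ in each $W_\alpha$. Fix bijections $b_\alpha:\kappa\to Y$ in $W_\alpha$, and let $<_\alpha$ be the induced wellorders. Write $Y_\delta=b_0``\delta$. As $\kappa$ is inaccessible, there is a club of $\delta<\kappa$ such that:
\begin{enumerate}
\item[(i)] $Y_\delta=b_\alpha``\delta$, and so $Y_\delta\in W_\alpha$, for all $\alpha<\delta$;
\item[(ii)] if $\delta'<\delta$ and $s$ is a run with $\rg(s)\sub Y_{\delta'}$, then $R(s)\cap Y_\delta\neq\emptyset$.
\end{enumerate}
Let $S$ be the set of points of this club of cofinality $|\gamma|^+$. For $\delta\in S$, recursively define
\[f_\delta(\xi)=\text{the }{<_\delta}\text{-least element of }R(f_\delta\rest\xi)\cap Y_\delta,\]
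for as long as $f_\delta\rest\xi\in\dom(R)$ and this intersection is nonempty. So $\dom(f_\delta)\leq\gamma$. For $\alpha<\delta$, the parameters $R$, $Y_\delta$, $<_\delta$ are in $W_\alpha$, and hence so is $f_\delta$.

Since $\cof(\delta)>\gamma$, we have $\rg(f_\delta)\sub Y_{\delta'}$ for some $\delta'<\delta$. By Fodor's lemma and inaccessibility, $f_\delta$ takes a constant value $f$ on a stationary set. Therefore $f\in W_\alpha$ for all $\alpha<\kappa$; that is, $f\in\Mmm_\kappa$. If $\dom(f)<\gamma$, then $f$ is a run, and by (ii) the recursion would not have stopped. So $\dom(f)=\gamma$, and $f$ is as required.
\end{proof}

\section{Forcing with promises}\label{sec:promises}

We now describe a forcing which adds a function $g:\kappa\to2$ almost extending each member of a given directed family of partial functions. At an inaccessible $\alpha<\kappa$, a condition may promise that the forcing below $\alpha$ will again be of this kind. This is what allows embeddings to lift. Throughout the section, $\kappa$ is Mahlo. For $\beta<\kappa$, let $\beta^*$ be the least inaccessible above $\beta$.

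\begin{dfn}
Let $\alpha$ be inaccessible, and let $S_\alpha$ be the set of partial functions from $\alpha$ to $2$. For $p,p'\in S_\alpha$, write $p\sub^*p'$ iff $p\rest[\beta,\alpha)\sub p'$ for some $\beta<\alpha$, and $p=^*p'$ iff $p\sub^*p'\sub^*p$.

A \emph{promise at $\alpha$} is a nonempty $K\sub S_\alpha$ which is downward closed under $\sub^*$, and in which any fewer than $\alpha$ elements have a $\sub^*$-upper bound. For $p\in S_\alpha$, let $[p]$ be the promise $\{p'\in S_\alpha\mid p'\sub^*p\}$.
\end{dfn}

A promise at $\alpha$ is closed under bounded changes. It also contains every function which is a union of fewer than $\alpha$ of its elements.

\begin{dfn}
Let $K$ be a promise at $\kappa$. The conditions of $\PP=\PP(K)$ are the pairs $(p,F)$ such that:
\begin{enumerate}
\item $p\in K$;
\item $F$ is a function on a set of inaccessibles below $\kappa$, and $\dom(F)\cap\alpha$ is bounded in $\alpha$ for every inaccessible $\alpha\leq\kappa$;
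\item for $\alpha\in\dom(F)$, $F(\alpha)$ is a promise at $\alpha$ and $p\rest\alpha\in F(\alpha)$.
\end{enumerate}
We set $(p',F')\leq(p,F)$ iff $p\sub p'$ and $F\sub F'$. Unions of conditions are taken coordinatewise. For $q=(p,F)$ and $\beta<\kappa$, let
\[q_{\leq\beta}=(p\rest\beta,\ F\rest(\beta+1))\quad\text{and}\quad q_{>\beta}=(p\rest[\beta,\kappa),\ F\rest(\beta,\kappa)).\]
Let $\PP_{\leq\beta}$ and $\PP_{>\beta}$ be the sets of these lower and upper parts. For $t\in\PP_{\leq\beta}$ and $p\in K$, let
\[t\oplus_\beta p=t\cup(p\rest[\beta,\kappa),\emptyset).\]
For a generic $G\sub\PP$, let $\Gb=G\cap V_\kappa$, and let $g$ be the union of the first coordinates of the elements of $\Gb$.
\end{dfn}

Shrinking either coordinate of a condition gives a condition. So two conditions are compatible iff their union is a condition. Also, $\PP_{\leq\beta}\in V_{\beta^*}$, and it does not depend on $K$.

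\begin{lem}\label{lem:basic}
Let $G\sub\PP=\PP(K)$ be generic and let $\beta<\kappa$. Then:
\begin{enumerate}
\item The map $q\mapsto(q_{\leq\beta},q_{>\beta})$ is an isomorphism of $\PP$ with $\PP_{\leq\beta}\times\PP_{>\beta}$, and $\PP_{>\beta}$ is ${<\beta^*}$-closed.
\item $\kappa$ is inaccessible in $V[G]$. The range of any function $\beta\to\OR$ in $V[G]$ is covered by a set in $V$ of size ${<\beta^*}$ in $V$.
\item If $K_0\sub K$ is $\sub^*$-cofinal, then the conditions $t\oplus_\delta p$ with $\delta<\kappa$ and $p\in K_0$ are dense. Hence $p\sub^*g$ for all $p\in K$.
\item For $q\in\PP$, we have $q\in G$ iff $q_{\leq\delta}\in\Gb$ for all $\delta<\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: The union of a lower and an upper part is a condition, because promises above $\beta$, including $K$, are closed under changes below $\beta$. The union of a descending sequence in $\PP_{>\beta}$ of length ${<\beta^*}$ is a condition, by the closure of promises under short unions.

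Part 2: By part 1 and Easton's lemma, every function $\beta\to\OR$ in $V[G]$ lies in $V[G_{\leq\beta}]$, where $G_{\leq\beta}=G\cap\PP_{\leq\beta}$. Both statements follow.

Part 3: Given $q=(p,F)$, choose $p'\in K_0$ and $\delta$ with $\dom(F)\sub\delta$ and $p\rest[\delta,\kappa)\sub p'$. Then $q_{\leq\delta}\oplus_\delta p'\leq q$.

Part 4: Suppose all $q_{\leq\delta}$ are in $G$, and let $r\in G$. Each $q_{\leq\delta}\cup r_{\leq\delta}$ is a condition. So the first coordinate of $q\cup r$ is a function, hence is in $K$, and $q\cup r$ is a condition. Thus $q$ is compatible with every element of $G$, so $q\in G$. The converse is clear.
\end{proof}

The next lemma will bound the $\kappa$-mantle from above. Write $G_{>\beta}=G\cap\PP_{>\beta}$.

\begin{lem}[Intersection of the tail models]\label{lem:tails}
Let $G\sub\PP(K)$ be generic, let $\lambda$ be an ordinal, and let $d:\lambda\to2$. If $d\in V[G_{>\beta}]$ for every $\beta<\kappa$, then $d\in V$.
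\end{lem}
\begin{proof}
By the closure of the upper parts, $d\rest y\in V$ for all $y\in([\lambda]^{<\kappa})^V$. So suppose $q=(p^0,F^0)$ forces that $\dot d:\lambda\to2$ is not in $V$. It suffices to find $y$ of size ${<\kappa}$ and $q^*\leq q$ such that no extension of $q^*$ decides $\dot d\rest y$.

We build a continuous increasing sequence $\seq{\beta_\xi}_{\xi<\kappa}$ in $\kappa$ and a continuous $\sub$-increasing sequence $\seq{p^\xi}_{\xi<\kappa}$ in $K$. Choose $\beta_0$ with $\dom(F^0)\sub\beta_0$. At stage $\xi$, consider each $t\in\PP_{\leq\beta_\xi}$ with $t\oplus_{\beta_\xi}p^\xi\leq q$. Choose $\nu(\xi,t)<\lambda$ and conditions
\[r^{\xi,t}_k\leq t\oplus_{\beta_\xi}p^\xi\quad\text{with}\quad r^{\xi,t}_k\Vdash\dot d(\nu(\xi,t))=k,\qquad k=0,1.\]
Fewer than $\kappa$ conditions are chosen at this stage. So there are $p'\in K$ and $\beta_{\xi+1}>\beta_\xi$ such that whenever $(p,F)$ is one of them or is $(p^\xi,\emptyset)$, we have $\dom(F)\sub\beta_{\xi+1}$ and $p\rest[\beta_{\xi+1},\kappa)\sub p'$. Set
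\[p^{\xi+1}=(p^\xi\rest\beta_{\xi+1})\cup(p'\rest[\beta_{\xi+1},\kappa)).\]
Note that $p^\zeta\rest\beta_{\xi+1}=p^\xi\rest\beta_{\xi+1}$ for all $\zeta\geq\xi$.

As $\kappa$ is Mahlo, there is an inaccessible $\alpha<\kappa$ with $\beta_\alpha=\alpha$. Let $y$ be the set of all $\nu(\xi,t)$ with $\xi<\alpha$, and let
\[q^*=\big(p^\alpha,\ F^0\cup\{(\alpha,[p^\alpha\rest\alpha])\}\big).\]
Then $|y|<\kappa$. Since $p^\alpha\rest\beta_0=p^0\rest\beta_0$, the pair $q^*$ is a condition, and $q^*\leq q$.

Let $r=(p,F)\leq q^*$. Using the promise at $\alpha$, fix $\xi<\alpha$ such that $p\rest[\beta_\xi,\alpha)=p^\alpha\rest[\beta_\xi,\alpha)$ and $\dom(F)\cap\alpha\sub\beta_\xi$. Let $t=r_{\leq\beta_\xi}$ and $\beta=\beta_{\xi+1}$. Then $t$ was considered at stage $\xi$, and
\[r_{\leq\beta}=(t\oplus_{\beta_\xi}p^\xi)_{\leq\beta}.\]
So for $k=0,1$ we have $(r^{\xi,t}_k)_{\leq\beta}\leq r_{\leq\beta}$. We also have $r_{>\beta}\leq(r^{\xi,t}_k)_{>\beta}$, because $p^{\xi+1}\sub p$. By Lemma \ref{lem:basic}(1), $r$ is compatible with both $r^{\xi,t}_0$ and $r^{\xi,t}_1$. Hence $r$ does not decide $\dot d\rest y$.
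\end{proof}

\begin{lem}[Preservation of large cardinals]\label{lem:preserve}
We have:
\begin{enumerate}
\item If $\kappa$ is weakly compact and $p\in S_\kappa$, then $\PP([p])$ preserves the weak compactness of $\kappa$.
\item If $\kappa$ is supercompact and $K$ is any promise at $\kappa$, then $\PP(K)$ preserves the supercompactness of $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Let $G$ be generic. The conditions $t\oplus_\beta p$ form a dense set $D$ of size $\kappa$. Given $B\sub\kappa$ in $V[G]$, fix a $D$-name $\dot B\in\her_{\kappa^+}$ for it. Take an elementary substructure of a large $\her_\chi$ which has size $\kappa$, is closed under ${<\kappa}$-sequences, and includes $V_\kappa\cup\{\kappa,p,\dot B\}$. Let $X$ be its transitive collapse, and let $j:X\to Y$ be given by Fact \ref{fact:lc}(1).

We have $V_\kappa^Y=V_\kappa$ and $p=j(p)\rest\kappa\in Y$. So $D$ is dense in the versions $\PP^X$ and $\PP^Y$ of $\PP([p])$ computed in $X$ and $Y$. Let $\QQ=j(\PP^X)$, and set
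\[z=(\emptyset,\{(\kappa,[p]^Y)\})\in\QQ_{\leq\kappa},\qquad m=(j(p)\rest[\kappa,j(\kappa)),\emptyset)\in\QQ_{>\kappa}.\]
The map $q\mapsto q\cup z$ is an isomorphism of $\PP^Y$ with the part of $\QQ_{\leq\kappa}$ below $z$. For $q\in D$ we have $j(q)_{\leq\kappa}=q$ and $j(q)_{>\kappa}=m$.

Since $|Y|=\kappa$ and $Y^{<\kappa}\sub Y$, the closure of $\QQ_{>\kappa}$ lets us build in $V$ a $Y$-generic $G'\sub\QQ_{>\kappa}$ with $m\in G'$. Now $G\cap D$ is generic over $Y[G']$. So $G\cap D$, $z$ and $G'$ determine a $Y$-generic filter on $\QQ$ which includes $j``(G\cap X)$. Hence $j$ lifts, in $V[G]$, to $X[G\cap X]$, and this model contains $B$. By Lemma \ref{lem:basic}(2) and Fact \ref{fact:lc}(1), we are done.

Part 2: Let $G\sub\PP=\PP(K)$ be generic, and note that $|\PP|\leq2^\kappa$. Let $\mu$ be an infinite cardinal with $\mu^{2^\kappa}=\mu$, and let $\theta=2^\mu$. Fix $j:V\to Y$ with critical point $\kappa$, $j(\kappa)>\theta$ and $Y^\theta\sub Y$. Let $\QQ=j(\PP)$. As before, the part of $\QQ_{\leq\kappa}$ below $z=(\emptyset,\{(\kappa,K)\})$ is isomorphic to $\PP$, and $j(q)_{\leq\kappa}=q$ for all $q\in\PP$.

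If $p\sub^*p'$ then $j(p)\rest[\kappa,j(\kappa))\sub j(p')$. Hence
\[m_0=\bigcup_{p\in K}j(p)\rest[\kappa,j(\kappa))\]
is a function. In $Y$ it is a union of fewer than $j(\kappa)$ elements of $j(K)$, so $m_0\in j(K)$. Extend $m_0$ to $m_1\in j(K)$ with domain $\dom(m_0)\cup[\kappa,\theta)$, and let $m=(m_1,\emptyset)$. Then $m\leq j(q)_{>\kappa}$ for all $q\in\PP$.

Factor $\QQ$ at $\kappa$ and at $\theta$. In the middle factor, any two extensions of $m_{\leq\theta}$ are compatible. Indeed, they have the same first coordinate, and at an inaccessible $\alpha\in(\kappa,\theta]$ the only promise containing $m_1\rest\alpha$ is $[m_1\rest\alpha]$. So that factor is trivial below $m_{\leq\theta}$. Let $G'\sub\QQ_{>\theta}$ be $V[G]$-generic with $m_{>\theta}\in G'$. In $V[G][G']$, the embedding $j$ lifts to $V[G]$, and $j``\mu$ induces a normal fine $V[G]$-measure on $\pow_\kappa(\mu)^{V[G]}$.

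In $V[G]$, the set $\pow_\kappa(\mu)$ has $\theta$ subsets. Since $\QQ_{>\theta}$ is ${\leq\theta}$-closed in $V$, Easton's lemma shows that it adds no $\theta$-sequences over $V[G]$. So the measure is in $V[G]$. As $\mu$ can be arbitrarily large, this proves part 2.
\end{proof}

\section{Failures of choice in the $\kappa$-mantle}\label{sec:failure}

We will add a tower $\seq{p_\eta}_{\eta<\lambda}$ and force with the promise it generates. We then pass to the submodel which keeps $\Gb$ and the domains of the $p_\eta$, but not the tower itself. The following symmetry of the tower is enough to make choice fail.

\begin{dfn}\label{dfn:flexible}
In $W$, let $\kappa$ be Mahlo, let $\lambda>\kappa$ be regular, and let $\Aa$ be a ${<\kappa}$-closed forcing of size $\lambda$. Fix an $\Aa$-name for a $\sub^*$-increasing sequence $\seq{p_\eta}_{\eta<\lambda}$ of nonempty elements of $S_\kappa$. We call this tower \emph{flexible} iff for every $W$-generic $A\sub\Aa$, every $a\in A$ and every $\eta<\lambda$, there is a $W$-generic $A'$ with $a\in A'$ and $W[A']=W[A]$, whose tower $\seq{p'_\xi}_{\xi<\lambda}$ satisfies:
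\begin{enumerate}
\item $\dom(p'_\xi)=\dom(p_\xi)$ and $p'_\xi=^*p_\xi$ for all $\xi<\lambda$;
\item $p'_\eta=p_\eta$;
\item $p'_{\eta+\kappa}$ and $p_{\eta+\kappa}$ differ at exactly one point.
\end{enumerate}
Given $A$, let $U=W[A]$. Then $V_\kappa^U=V_\kappa^W$ and $\kappa$ is Mahlo in $U$. In $U$, let
\[K=\bigcup_{\eta<\lambda}[p_\eta]\quad\text{and}\quad T=\{(\eta,\nu)\mid\eta<\lambda\text{ and }\nu\in\dom(p_\eta)\}.\]
So $K$ is a promise at $\kappa$. Given a $U$-generic $G\sub\PP(K)$, let $N=W[T,\Gb]$.
\end{dfn}

We keep this notation for the rest of the paper. The model $N$ is a generic extension of $W$, and $\kappa$ is inaccessible in $N$, since it is so in $U[G]$.

\begin{lem}[Pairs without a choice function]\label{lem:pairs}
Suppose $W$ is $\lambda$-coded and the tower is flexible. Then each $p_\eta$ is in $\Mmm_\kappa^N$. Moreover, $\Mmm_\kappa^N$ contains a $\lambda$-sequence of pairs, each consisting of two disjoint nonempty subsets of $S_\kappa$, which has no choice function in $\Mmm_\kappa^N$.
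\end{lem}
\begin{proof}
In $W$, the bounded subsets of $\kappa$ form a vector space over $\mathbb F_2$ under symmetric difference, and the singletons are linearly independent. Fix a linear functional $\varphi\in W$ on this space taking the value $1$ on every singleton. In $U$, let
\[E_\eta=\{p\in S_\kappa\mid\dom(p)=\dom(p_\eta)\text{ and }p=^*p_\eta\}.\]
Declare $p,p'\in E_\eta$ equivalent iff $\varphi(\{\nu\mid p(\nu)\neq p'(\nu)\})=0$. There are exactly two equivalence classes. Let $x_\eta$ be the pair of these classes, and let $\vec x=\seq{x_\eta}_{\eta<\lambda}\in U$.

\begin{clm}\label{clm:in}
$\vec x\in\Mmm_\kappa^N$, and hence each $p_\eta\in\Mmm_\kappa^N$.
\end{clm}
\begin{proof}
Let $W'$ be a ground of $N$ for a forcing of size $\leq\delta$, where $\delta<\kappa$ is an infinite cardinal of $N$. By Lemma \ref{lem:basic}(3), $\Aa*\PP(\dot K)$ has a dense subset of size $\lambda$. So Lemma \ref{lem:coding} gives $\her_\lambda^W\in W'$. In particular, $V_\kappa^W$ and $\varphi$ are in $W'$.

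We show that $T$ and $g\rest[\delta,\kappa)$ are in $W'$, using Fact \ref{fact:small}(1). Let $y\in W'$ be a subset of $\lambda\times\kappa$ of size $\leq\delta$. By Lemma \ref{lem:basic}(2), $y$ is covered by some $y'\in U$ of size ${<\kappa}$. By the closure of $\Aa$, we have $T\cap y'\in\her_\lambda^W$. So $T\cap y\in W'$.

Similarly, any $y\in W'$ of size $\leq\delta$ with $y\sub[\delta,\kappa)$ is covered by some $y'\in U$ with $y'\sub[\delta,\kappa)$ and $|y'|^U<\delta^*$. By the closure of $\PP_{>\delta}$, we have $g\rest y'\in V_\kappa^U=V_\kappa^W$. So $g\rest y\in W'$.

Since $p_\eta\sub^*g$, the set $E_\eta$ consists exactly of the functions $p:\dom(p_\eta)\to2$ such that $p\sub^*g$ and $p\rest\beta\in V_\kappa^W$ for all $\beta<\kappa$. Each such $p$ is the union of an element of $V_\kappa^W$ and a tail of $g\rest\dom(p_\eta)$ above $\delta$, so it is in $W'$. Thus $W'$ computes $\seq{E_\eta}_{\eta<\lambda}$ from $T$, $g\rest[\delta,\kappa)$ and $V_\kappa^W$. Using $\varphi$, it then computes $\vec x$.
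\end{proof}

Suppose now that $f\in\Mmm_\kappa^N$ and $f(\eta)\in x_\eta$ for all $\eta<\lambda$.

\begin{clm}\label{clm:U}
$f\in U$.
\end{clm}
\begin{proof}
Let $\beta<\kappa$ and $W'=W[T,\Gb\cap\PP_{>\beta}]$. Then $W'\sub U[G_{>\beta}]$, so $G_{\leq\beta}$ is $W'$-generic, and $N=W'[G_{\leq\beta}]$. Thus $W'$ is a ${<\kappa}$-ground of $N$, and therefore $f\in U[G_{>\beta}]$. By Lemma \ref{lem:tails}, applied over $U$, the set $\{\eta<\lambda\mid p_\eta\in f(\eta)\}$ is in $U$. As each $x_\eta$ has just two elements, this gives $f\in U$.
\end{proof}

By Fact \ref{fact:intermediate}, there are a set of ordinals $w\in W$ and an ordinal $\rho$ such that $f$ is the $\rho$th element of $L[w,T,\Gb]$ in its canonical wellorder. By Claim \ref{clm:U} and Lemma \ref{lem:basic}(3), some condition $t\oplus_\beta p_\eta\in G$ forces this statement about $\check f$ over $U$. So in $U$, $f$ is the unique set $f'$ such that
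\[t\oplus_\beta p_\eta\Vdash_{\PP(K)}\text{``$\check f'$ is the $\rho$th element of $L[\check w,\check T,\dot{\Gb}]$''}.\]
This defines $f$ over $U$ from $K$, $T$, $p_\eta$ and parameters in $W$.

Let $\zeta=\eta+\kappa$. Let $a\in A$ decide, over $W$, whether the function so defined satisfies $p_\zeta\in f(\zeta)$. Let $A'$ witness flexibility for $a$ and $\eta$. Then $A'$ yields the same $U$, $K$, $T$ and $p_\eta$ as $A$, and hence the same $f$. Since $a\in A\cap A'$,
\[p_\zeta\in f(\zeta)\iff p'_\zeta\in f(\zeta).\]
But $p_\zeta$ and $p'_\zeta$ differ at exactly one point, so they lie in different elements of $x_\zeta$. This is a contradiction.
\end{proof}

Our first tower is added by a version at $\kappa$ of Hechler's tower forcing \cite{hechler}. Until the end of Lemma \ref{lem:inner}, assume that $W$ is $\lambda$-coded and that $\kappa<\lambda$ is Mahlo in $W$.

\begin{dfn}
Work in $W$. A condition $a\in\TT$ consists of a \emph{height} $\delta^a<\kappa$, a \emph{support} $s^a\in[\lambda]^{<\kappa}$, and partial functions $p^a_\xi$ from $\delta^a$ to $2$, for $\xi\in s^a$. We set $b\leq a$ iff $\delta^b\geq\delta^a$, $s^b\supseteq s^a$, and for all $\xi\leq\zeta$ in $s^a$,
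\[p^b_\xi\rest\delta^a=p^a_\xi\quad\text{and}\quad p^b_\xi\rest[\delta^a,\delta^b)\sub p^b_\zeta.\]
For a generic $A$, let $p_\xi=\bigcup\{p^a_\xi\mid a\in A\text{ and }\xi\in s^a\}$.
\end{dfn}

The forcing $\TT$ has size $\lambda$, and taking unions shows that it is ${<\kappa}$-directed closed. Heights and supports can always be increased. If $\xi\leq\zeta$ are in $s^a$, then $a$ forces $p_\xi\rest[\delta^a,\kappa)\sub p_\zeta$. So we may take $\Aa=\TT$ in Definition \ref{dfn:flexible}.

For $\zeta\in s^a$ and $t\in\PP_{\leq\delta^a}$, let the triple $(a,t,\zeta)$ denote the condition $(a,t\oplus_{\delta^a}\dot p_\zeta)$ of $\TT*\PP(\dot K)$. These triples are dense, even if we require that $\zeta\geq\eta$ and $\eta\in s^a$ for a given $\eta$. To see this, first extend so that the second coordinate is $t\oplus_\beta\dot p_\zeta$ for specific $t,\beta$ and $\zeta\geq\eta$, using Lemma \ref{lem:basic}(3). Then arrange that $\eta,\zeta\in s^a$ and $\delta^a\geq\beta$, and add $p^a_\zeta\rest[\beta,\delta^a)$ to the first coordinate of $t$.

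\begin{lem}\label{lem:tower}
The tower added by $\TT$ is flexible, and $\TT*\PP(\dot K)$ is $\kappa^+$-cc.
\end{lem}
\begin{proof}
Let $a\in A$ and $\eta<\lambda$, and put $\zeta=\eta+\kappa$. By density there are $b\in A$ below $a$ and $\nu\in[\delta^a,\delta^b)$ with $\eta,\zeta\in s^b$ and $\nu\in\dom(p^b_\zeta)\setminus\dom(p^b_\eta)$. For $c\leq b$, obtain $c'$ by reversing the value $p^c_\xi(\nu)$ for every $\xi\in s^b$ for which it is defined. Then $b'\leq a$, and $c\mapsto c'$ is an isomorphism, lying in $W$, between the cones below $b$ and $b'$. It carries $A$ to a generic $A'$ as required.

Among any $\kappa^+$ triples, the $\Delta$-system lemma gives two, $(a,t,\zeta)$ and $(a',t,\zeta')$ with $\zeta\leq\zeta'$, such that $a$ and $a'$ have the same height and agree on $s^a\cap s^{a'}$. Then $(a\cup a',t,\zeta')$ extends both.
\end{proof}

For $\eta<\lambda$, write $T\rest\eta=T\cap(\eta\times\kappa)$, and let
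\[U_\eta=W[T\rest\eta,p_\eta]\quad\text{and}\quad N_\eta=U_\eta[\Gb].\]
By Lemma \ref{lem:pairs} we have $p_\eta\in N$, so $N_\eta\sub N$. The large cardinal properties of $\kappa$ in $N$ will come from these inner models.

\begin{lem}[Initial segments of $N$]\label{lem:inner}
We have:
\begin{enumerate}
\item $U_\eta$ is generic over $W$ for an atomless ${<\kappa}$-directed closed forcing, which has size $\kappa$ if $\eta<\kappa^+$.
\item $N_\eta$ is generic over $U_\eta$ for $\PP([p_\eta])^{U_\eta}$.
\item Every bounded subset of $\lambda$ in $N$ belongs to some $N_\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Let $\Ss$ consist of the tuples $b=(\delta^b,\seq{D^b_\xi}_{\xi\in s^b},p^b)$ with $\delta^b<\kappa$, $s^b\in[\eta]^{<\kappa}$, $D^b_\xi\sub\delta^b$, and $p^b$ a partial function from $\delta^b$ to $2$. Set $c\leq b$ iff:
\begin{enumerate}
\item[(i)] $\delta^c\geq\delta^b$, $s^c\supseteq s^b$, $p^c\rest\delta^b=p^b$, and $D^c_\xi\cap\delta^b=D^b_\xi$ for $\xi\in s^b$;
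\item[(ii)] $D^c_\xi\setminus\delta^b\sub D^c_\zeta\cap\dom(p^c)$ for all $\xi\leq\zeta$ in $s^b$.
\end{enumerate}
This forcing has the stated properties. For $a\in\TT$ with $\eta\in s^a$, let
\[\pi(a)=(\delta^a,\seq{\dom(p^a_\xi)}_{\xi\in s^a\cap\eta},p^a_\eta).\]
The map $\pi$ preserves order. Given $b\leq\pi(a)$, define $a^b\in\TT$ to have height $\delta^b$, support $s^a\cup s^b$, and $\xi$th entry
\[\begin{cases}
p^a_\xi\cup p^b\rest(D^b_\xi\setminus\delta^a)&\text{if }\xi\in s^a\text{ and }\xi<\eta,\\
p^a_\xi\cup p^b\rest[\delta^a,\delta^b)&\text{if }\xi\in s^a\text{ and }\xi\geq\eta,\\
D^b_\xi\times\{0\}&\text{if }\xi\in s^b\setminus s^a.
\end{cases}\]
Then $a^b\leq a$ and $\pi(a^b)=b$. So $\pi$ is a projection, and $A$ induces a $W$-generic filter on $\Ss$. This filter determines $(T\rest\eta,p_\eta)$. Conversely, it consists of those $b$ which $(T\rest\eta,p_\eta)$, viewed as a tuple of height $\kappa$, extends in the sense of (i) and (ii). So the resulting extension is $U_\eta$.

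Part 2: Let $G_\eta=G\cap\PP([p_\eta])^{U_\eta}$. It is closed under finite unions, so it is a filter. Let $\dot D$ be an $\Ss$-name for a dense open subset of $\PP([\dot p_\eta])$. Let $(a,t,\zeta)$ be a triple with $\eta\in s^a$ and $\zeta\geq\eta$. Arguing as for the density of the triples, we find $b\leq\pi(a)$ and $t'\in\PP_{\leq\delta^b}$ such that
\[b\Vdash_{\Ss}\text{``}t'\oplus_{\delta^b}\dot p_\eta\text{ is in }\dot D\text{ and extends }t\oplus_{\delta^a}\dot p_\eta\text{''}.\]
Now $a^b$ forces that $p_\zeta$ and $p_\eta$ have the same restriction to $[\delta^a,\delta^b)$, and that $p_\eta\rest[\delta^b,\kappa)\sub p_\zeta$. The first fact gives $(a^b,t',\zeta)\leq(a,t,\zeta)$. The second shows that $(a^b,t',\zeta)$ forces $t'\oplus_{\delta^b}p_\eta\in G$. By density, $G_\eta$ is $U_\eta$-generic. Since $G_\eta\cap V_\kappa=\Gb$, Lemma \ref{lem:basic}(4) gives $U_\eta[G_\eta]=N_\eta$.

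Part 3: Let $B\in N$ be a bounded subset of $\lambda$. Regard $\Gb$ as a subset of $\kappa$. Fix a set of ordinals $w\in W$ and a large regular $\chi$ such that $B$ lies in
\[\mathfrak L=(L_\chi[w,T,\Gb],\in,w,T,\Gb).\]
This structure has definable Skolem functions, and $B$ is definable in it from some ordinal $\rho$. By the $\kappa^+$-cc, there is $\Phi:[\chi]^{<\omega}\to[\chi]^{\leq\kappa}$ in $W$ such that $\Phi(u)$ contains every ordinal definable in $\mathfrak L$ from $u$.

In $W$, choose $Z\sub\chi$ of size ${<\lambda}$, closed under $\Phi$, such that $\rho\in Z$ and $Z\cap\lambda$ is an ordinal $\eta>\max(\kappa,\sup B)$. The Skolem hull of $Z$ in $\mathfrak L$ contains $B$, and its set of ordinals is exactly $Z$. Its transitive collapse is therefore a level of $L[\bar w,T\rest\eta,\Gb]$, where $\bar w\in W$ is the image of $w\cap Z$ under the collapse of $Z$. The collapse fixes $B$, so $B\in N_\eta$.
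\end{proof}

We can now prove the main theorem.

\begin{tm}\label{tm:wc}\wctm\end{tm}
\begin{proof}
Let $\lambda=\kappa^+$. Force as in Fact \ref{fact:lc}(2), and then as in Lemma \ref{lem:coding}(1), to obtain a $\lambda$-coded model $W$. The second step leaves $\her_{\kappa^+}$ unchanged. So in $W$, $\kappa$ is weakly compact and remains so after forcing with $\Add(\kappa,1)$. Form $N$ using $\TT$. By Lemma \ref{lem:tower}, $\kappa^+$ is preserved.

By Lemma \ref{lem:inner}(1), $\kappa$ is weakly compact in each $U_\eta$. By Lemmas \ref{lem:inner}(2) and \ref{lem:preserve}(1), it is weakly compact in each $N_\eta$. By Lemma \ref{lem:inner}(3), every $\kappa$-tree on $\kappa$ in $N$ lies in some $N_\eta$, and so has a cofinal branch in $N_\eta\sub N$. As $\kappa$ is inaccessible in $N$, it is weakly compact there.

Lemma \ref{lem:pairs} gives the sequence of pairs. Since $S_\kappa$ embeds canonically into $\pow(\kappa)$, a wellorder of $\pow(\kappa)$ or a linear order of $\pow(\pow(\kappa))$ in $\Mmm_\kappa^N$ would yield a choice function for this sequence.
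\end{proof}

\begin{tm}\label{tm:theta}\thetatm\end{tm}
\begin{proof}
Force as in Fact \ref{fact:lc}(3), and then as in Lemma \ref{lem:coding}(1). This gives a $\lambda$-coded $W$ in which $\kappa$ is supercompact, and remains so after any ${<\kappa}$-directed closed forcing. Form $N$ using $\TT$. The forcing $\TT*\PP(\dot K)$ is $\kappa^+$-cc and has a dense subset of size $\lambda=\lambda^\kappa$. So cardinals $\geq\kappa$ are preserved, and $2^\kappa\leq\lambda$ in $N$. Equality holds because the sets $\dom(p_\eta)$ are distinct.

Let $\theta<\lambda$, and let $\seq{Z_i}_{i<\theta}\in N$ be a sequence of subsets of $\kappa$. By Lemma \ref{lem:inner}(3), it lies in some $N_\eta$. By the rest of that lemma and Lemma \ref{lem:preserve}(2), $\kappa$ is supercompact in $N_\eta$. Let $\mu$ be a normal measure on $\kappa$ in $N_\eta$, and let $Z'_i$ be whichever of $Z_i$ and $\kappa\setminus Z_i$ is in $\mu$.

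By Lemma \ref{lem:basic}(2) and the closure of $\TT$, every $y\in[\theta]^{<\kappa}$ in $N$ is covered by such a set in $W$. Hence $\bigcap_{i\in y}Z'_i$ is unbounded. So in $N$, the $Z'_i$ and the co-bounded sets generate a proper $\kappa$-complete filter. Thus $\kappa$ is weakly $\theta$-measurable in $N$. The statement about $\Mmm_\kappa^N$ follows from Theorem \ref{tm:positive} and Lemma \ref{lem:pairs}.
\end{proof}

For the last theorem we use a tower in which each term determines all the earlier ones. It comes from composing a Cohen generic with a coherent sequence of injections, a device familiar from Todorcevic's construction of a Suslin tree from a Cohen real \cite{todorcevic}.

\begin{tm}\label{tm:local}\localtm\end{tm}
\begin{proof}
Let $\lambda=\kappa^+$, and let $W$ be as in the previous proof. In $W$, fix injections $e_\eta:\eta+1\to\kappa$, for $\eta<\kappa^+$, any two of which differ at fewer than $\kappa$ points of their common domain.\footnote{This is the usual Aronszajn construction, keeping all ranges nonstationary. At a limit $\eta$, fix a continuous cofinal sequence $\seq{\eta_\xi}_{\xi<\cof(\eta)}$. Build a continuous chain of injections $e'_\xi:\eta_\xi\to\kappa$, each differing from $e_{\eta_\xi}$ at fewer than $\kappa$ points, with $e'_{\xi+1}$ taking values above $\xi$ on $[\eta_\xi,\eta_{\xi+1})$. By normality, the union has nonstationary range.} Let $\Aa$ consist of the partial functions from $\kappa^+$ to $2$ of size ${<\kappa}$. For a generic $A$, let $C=\bigcup A$ and
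\[p_\eta=C\circ e_\eta^{-1}.\]
By coherence, this sequence is $\sub^*$-increasing. It is flexible: given $a\in A$ and $\eta$, reverse the value of $C$ at a single point of $(\eta,\eta+\kappa)\setminus\dom(a)$.

Form $U$, $G$ and $N$, and let $N^*=U[G]$. Then $\kappa$ is supercompact in $U$, and hence in $N^*$, by Lemma \ref{lem:preserve}(2). Lemma \ref{lem:pairs} gives the sequence of pairs. It remains to check that $\kappa^+$ is preserved and to compare the $\kappa$-sequences of $N$ and $N^*$.

Call a condition of $\Aa*\PP(\dot K)$ \emph{normal} iff it has the form $(a,t\oplus_\beta\dot p_\eta)$, with $t\in\PP_{\leq\beta}$ and
\[\dom(a)\cap(\eta+1)=\{i\leq\eta\mid e_\eta(i)<\beta\}.\]
Normal conditions are dense. Indeed, given any $(a,t\oplus_\beta\dot p_\eta)$, choose $\beta'\geq\beta$ with $e_\eta``\dom(a)\sub\beta'$. Extend $a$ to all $i\leq\eta$ with $e_\eta(i)<\beta'$. This decides $p_\eta\rest[\beta,\beta')$, which we add to $t$.

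\begin{clm*}
$\Aa*\PP(\dot K)$ is $\kappa^+$-cc.
\end{clm*}
\begin{proof}
Consider $\kappa^+$ normal conditions. We may assume that they share $t$ and $\beta$, that the domains of their first coordinates form a $\Delta$-system, and that these coordinates agree on the root. Take one of them, with data $(a,\eta)$, for which $\eta$ is least. Since $|\eta|\leq\kappa$, there is another, with data $(a',\eta')$, such that $\dom(a')\cap(\eta+1)\sub\dom(a)$.

Define a partial function $\sigma$ by setting $\sigma(i)=i'$ iff $i\neq i'$ and $e_\eta(i)=e_{\eta'}(i')\geq\beta$. If $i\in\dom(\sigma)$ then $e_\eta(i)\neq e_{\eta'}(i)$, so $|\sigma|<\kappa$. By normality, $\dom(\sigma)$ is disjoint from $\dom(a)$, and hence from $\dom(a')$. In the graph with edges $\{i,\sigma(i)\}$, each connected component has at most one vertex outside $\dom(\sigma)$. So $a\cup a'$ extends to some $b\in\Aa$ with $b(i)=b(\sigma(i))$ for all $i\in\dom(\sigma)$.

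Now $b$ forces that $p_\eta\rest[\beta,\kappa)\cup p_{\eta'}\rest[\beta,\kappa)$ is a function, and hence is in $K$. So the two conditions are compatible.
\end{proof}

Let $h:\kappa\to\OR$ be in $N^*$. By the claim, $h$ is computed from a name in $W$ together with $(A*G)\cap I$, for some set $I\in W$ of at most $\kappa$ normal conditions. Choose $\zeta<\kappa^+$ bounding all the indices $\eta$ and all the sets $\dom(a)$ occurring in $I$. By Lemma \ref{lem:pairs},
\[C\rest(\zeta+1)=p_\zeta\circ e_\zeta\in N.\]
By Lemma \ref{lem:basic}(4), $C\rest(\zeta+1)$ and $\Gb$ determine $(A*G)\cap I$. So $h\in N$. Finally, $\kappa$ is inaccessible in $N^*$, so every element of $V_{\kappa+1}^{N^*}$ is coded by a subset of $\kappa$. Hence $V_{\kappa+1}^{N^*}=V_{\kappa+1}^N$.
\end{proof}

Theorem \ref{tm:local} does not address consequences of measurability which go beyond $V_{\kappa+1}$, such as $\Pi^2_1$-indescribability. In \cite{schlutz} it is shown that every normal measure concentrates on cardinals $\gamma$ such that $\Mmm_\gamma$ wellorders its $V_{\gamma+1}$. Our examples all fail choice at that level, so they do not answer the following.

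\begin{ques}
If $\mu$ is a normal measure on $\kappa$, must $\{\gamma<\kappa\mid\Mmm_\gamma\models\AC\}$ belong to $\mu$?
\end{ques}

\end{document}
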